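\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\Yt}{\bar Y_{+,\mathrm{tor}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of Tate--Nakayama duality\\ for rigid inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kaletha's theorem computing the set
$H^1_\scn(u\to W,Z\to G)$, for a connected reductive group $G$ over a local
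field of characteristic zero and a finite central subgroup $Z$. For a torus,
the isomorphism is obtained by dividing a rational cocharacter by an integer,
choosing any cohomology class with the corresponding restriction to $u$, and
multiplying back. The reductive case follows by functoriality. The proof needs
no explicit model of the gerbe $W$, and it treats real and $p$-adic fields
together.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of the duality theorem on which
the theory of rigid inner forms rests. Let $F$ be a local field of
characteristic zero with absolute Galois group $\Gamma$. The Tate--Nakayama
isomorphism describes $H^1(\Gamma,S)$, for a torus $S$, in terms of
cocharacters, and Kottwitz \cite{Kot86} extended this description to connected
reductive groups $G$. The set $H^1(\Gamma,G)$ classifies the pure inner twists
of Vogan \cite{Vog93}, but these do not account for all inner forms of $G$.
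Kaletha \cite{Kal16} therefore replaced $\Gamma$ by a canonical extension $W$
of $\Gamma$ by a profinite group $u$. For a finite central subgroup
$Z\subset G$ he defined a set $H^1(u\to W,Z\to G)$ and a quotient
$H^1_\scn(u\to W,Z\to G)$, equal to it when $F$ is $p$-adic or $G$ is a torus.
His main theorem \cite[Theorems 4.8 and 4.11, \S4.2]{Kal16} provides a unique
functorial bijection
\[ \iota:\Yt(Z\to G)\longrightarrow H^1_\scn(u\to W,Z\to G) \]
that extends the Tate--Nakayama isomorphism and has a prescribed restriction
to $u$. The source is a finite abelian group read off from the root datum. This
is the theorem we prove, as Theorem \ref{thm:main}. It yields the pairing with
the center of the dual group which is used in \cite[\S\S5.3--5.6]{Kal16} to
normalize transfer factors and to parameterize $L$-packets. We derive the
pairing, but do not revisit those applications.

In \cite{Kal16} the map $\iota$ is given by a formula on cochains. This requires
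compatible fundamental cocycles along a tower of fields, a new ``unbalanced''
cup product, and a realization of $W$ as a limit of explicit extensions.
Dillery \cite{Dil23} adapts this method to local function fields. A second
approach passes through Kottwitz's gerbe of isocrystals. For $p$-adic $F$,
Fargues \cite[\S9]{Far22} computes the cohomology of the product of that gerbe
with $W$; we know this work through the accounts in \cite{Dil26,Kan26}. Dillery
\cite{Dil26} uses a Tannakian description of the analogous global product to
shorten the proof of duality over global function fields. A Tannakian
description of $W$ itself is given in \cite{BD26}. Kang \cite{Kan26} studies
abelianization for general Galois gerbes, and combines it with Kaletha's
theorem to compute their cohomology.

Our proof uses neither a model of $W$ nor a second gerbe. Let $S$ be a torus and
$\lambda$ a rational cocharacter of norm zero. Then $\lambda$ determines a
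homomorphism $\phi_\lambda:u\to S$, and the classes in $H^1(W,S)$ that restrict
to $\phi_\lambda$ form a coset of $H^1(\Gamma,S)$. We have to single out one
element of this coset. Take a positive integer $d$ that kills $H^1(\Gamma,S)$,
and set
\begin{equation}\label{eq:def}
\iota(\lambda)=d\cdot h,\qquad
h\in H^1(W,S)\ \text{any class with restriction }\phi_{\lambda/d}.
\end{equation}
This is independent of the choices, so it is additive and functorial. By
functoriality, agreement with the Tate--Nakayama isomorphism need only be
checked on $\Res_{E/F}\Gm/\Gm$, where it says that two Brauer classes both have
invariant $1/[E:F]$. The five lemma then shows that $\iota$ is bijective. For
reductive $G$ we apply \eqref{eq:def} to the connected center and to the tori
of the simply connected cover. The only arithmetic inputs are local Tate
duality, the Tate--Nakayama theorem, and the vanishing of $H^2$ for fundamental
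tori of simply connected groups. Kottwitz's theorem on $H^1(\Gamma,G)$ is not
used. The uniqueness statement also becomes stronger, since compatibility with
the Tate--Nakayama isomorphism turns out to follow from the other conditions.

Several ideas are borrowed. Kaletha uses divisibility to prove uniqueness in
\cite[\S4.2]{Kal16}; our point is that it also gives existence. Testing a
functorial map on induced tori is Kottwitz's method \cite[\S2]{Kot85}, and
projecting a cocharacter to the kernel of the norm is how the two gerbes are
compared in \cite{Kal18}. The passage to reductive groups follows the outline
of \cite[\S4.7]{Kal16}. In particular, the decomposition in Lemma
\ref{lem:conj} is that of \cite[Lemma 4.10]{Kal16}, with functoriality
replacing the computation with cup products. Lemma \ref{lem:fundH} is an
abelianization argument of the kind found in \cite[\S10]{Kot86} and
\cite{Bor98}.

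Section \ref{sec:not} fixes notation and states the classical results we use.
Section \ref{sec:coh} recalls the definitions of $u$, $W$ and the cohomology
sets, and proves everything we need about them; no result of \cite{Kal16} is
assumed. Section \ref{sec:iso} states and proves the theorem. Section
\ref{sec:app} deduces the pairing with the dual group and the comparison with
strong real forms.

\section{Notation and classical results}\label{sec:not}

Algebraic groups, their subgroups and their homomorphisms are defined over $F$,
and a group is identified with its $\bar F$-points. Cochains are continuous and
written multiplicatively. Cohomology groups are written additively. The letter
$E$ denotes a finite Galois extension of $F$, with group $\Gamma_{E/F}$ and
norm $N_{E/F}$. We write $\inv:H^2(\Gamma,\Gm)\to\Q/\Z$ for the invariant map,
which is injective.

Let $M$ be a module on which $\Gamma$ acts through a finite quotient. We write
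$IM$ for the subgroup generated by the elements $\sigma m-m$, and $M^N$ for the
subgroup of elements killed by $N_{E/F}$ for all sufficiently large $E$. If $M$
is torsion-free, then $M^N$ is the kernel of $N_{E/F}$ for any $E$ such that
the action factors through $\Gamma_{E/F}$.

For a torus $S$ put $X=X^*(S)$, $Y=X_*(S)$ and $Y_\Q=Y\otimes\Q$. For a finite
commutative group $Z$ put $Z_*=\Hom(X^*(Z),\Q/\Z)$. If $Z\subset S$ we put
$\bar Y=X_*(S/Z)$. Then $Y\subset\bar Y\subset Y_\Q$, and $Z_*$ is the subgroup
$\bar Y/Y$ of $Y_\Q/Y=\Hom(X,\Q/\Z)$.

For a connected reductive group $G$, let $\rho:G_\scn\to G$ be the map from the
simply connected cover of the derived group. We have $G=\rho(G_\scn)Z(G)$, and
$G$ acts on $G_\scn$ through $G_\ad$. For a maximal torus $S\subset G$ put
$S_\scn=\rho^{-1}(S)$ and $Q=X_*(S_\scn)\subset Y$.

We use the following three results.

\begin{itemize}
\item[(A)] \emph{Local duality} \cite[I.2.3, I.2.13]{Mil06}. For a finite
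commutative group $Z$ and $i=1,2$, the cup product and $\inv$ give a perfect
pairing of finite groups between $H^i(\Gamma,Z)$ and $H^{2-i}(\Gamma,X^*(Z))$.
For archimedean $F$, the group $H^0$ is to be read as the Tate group
$\hat H^0$.

\item[(B)] \emph{The Tate--Nakayama theorem} \cite{Tat66}. Let $E$ split the
torus $S$, and let $c_{E/F}\in H^2(\Gamma_{E/F},E^\times)$ be the class of
invariant $1/[E:F]$. Cup product with $c_{E/F}$ gives isomorphisms
$\hat H^i(\Gamma_{E/F},Y)\to\hat H^{i+2}(\Gamma_{E/F},S(E))$. By Hilbert's
Theorem 90, the case $i=-1$ is a functorial isomorphism
\[ \TN:Y^N/IY\to H^1(\Gamma,S), \]
so $[E:F]$ kills $H^1(\Gamma,S)$. Likewise, the case $i=0$ shows that
$H^2(\Gamma,S)=0$ if and only if $Y^\Gamma=N_{E/F}Y$ for every $E$ splitting
$S$. In particular $H^2(\Gamma,S)=0$ when $S$ is anisotropic.

\item[(C)] \emph{Fundamental tori} \cite[\S10, Lemma 10.4]{Kot86}, see also
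\cite[Theorem 6.21]{PR94}. Every connected reductive group has a fundamental
maximal torus $S$, and for such a torus $H^2(\Gamma,S_\scn)=0$. This is the
only property of fundamental tori that we use.
\end{itemize}

\section{The cohomology sets}\label{sec:coh}

\subsection{The group $u$ and the class $\xi$}

The group $u$ is the inverse limit of the finite groups
$u_{E/F,n}=(\Res_{E/F}\mu_n)/\mu_n$, and is most easily described by its
characters. The module $X^*(u_{E/F,n})$ consists of the functions
$f:\Gamma_{E/F}\to\frac1n\Z/\Z$ with sum zero. Such a function gives the
character $(x_a)\mapsto\prod_a x_a^{nf(a)}$, and
$(\sigma f)(a)=f(\sigma^{-1}a)$. The transition maps are dual to inflation of
functions. Thus $U=X^*(u)$ is the module of locally constant functions
$\Gamma\to\Q/\Z$ whose sum over $\Gamma_{E/F}$ vanishes for large $E$. Its
invariants are the constant functions that it contains, so
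$U^\Gamma\subset\Q/\Z$.

Let $Z$ be a finite commutative group. By Frobenius reciprocity, the
equivariant homomorphisms from $X^*(Z)$ to the module of all locally constant
functions $\Gamma\to\Q/\Z$ are the maps
$\chi\mapsto(a\mapsto\langle\chi,a\nu\rangle)$, for a unique $\nu\in Z_*$. Such
a map lands in $U$ exactly when $\nu\in Z_*^N$. This gives an isomorphism,
functorial in $Z$,
\begin{equation}\label{eq:phi}
Z_*^N\to\Hom(u,Z)^\Gamma,\qquad \nu\mapsto\phi_\nu .
\end{equation}

\begin{pro}\label{pro:u}
The group $H^1(\Gamma,u)$ vanishes. Sending $\eta$ to
$(\chi\mapsto\inv\chi(\eta))$ gives an isomorphism
$H^2(\Gamma,u)\to\Hom(U^\Gamma,\Q/\Z)$.
\end{pro}

\begin{proof}
The groups $H^i(\Gamma,u_{E/F,n})$ are finite, so their inverse limit is
$H^i(\Gamma,u)$ \cite[Corollary 2.7.6]{NSW08}. By (A), for $i=1,2$ this limit
is dual to $H^{2-i}(\Gamma,U)$. If $F$ is $p$-adic, it has extensions of
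arbitrarily divisible degree, so $U$ contains every locally constant function.
It is therefore coinduced, and $H^1(\Gamma,U)=0$. If $F=\R$, then $U=\Q/\Z$
with complex conjugation acting by $-1$. Hence $H^1(\Gamma,U)=U/2U=0$ and
$\hat H^0(\Gamma,U)=U^\Gamma$. If $F=\C$, then $U=0$.
\end{proof}

Kaletha's class $\xi\in H^2(\Gamma,u)$ is the one corresponding to the negative
of the inclusion $U^\Gamma\subset\Q/\Z$. If $\chi\in X^*(Z)^\Gamma$ and
$\nu\in Z_*^N$, then $\chi\circ\phi_\nu\in U$ is the constant function
$\langle\chi,\nu\rangle$. Therefore
\begin{equation}\label{eq:xi}
\inv\chi(\phi_\nu(\xi))=-\langle\chi,\nu\rangle .
\end{equation}
We fix an extension of profinite groups $1\to u\to W\to\Gamma\to1$ with class
$\xi$. Since $H^1(\Gamma,u)=0$, it is unique up to an isomorphism that is
itself unique up to conjugation by $u$.

\subsection{The set $H^1(u\to W,Z\to G)$}

Let $\mathcal R$ be the category of pairs $[Z\to G]$, where $G$ is connected
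reductive and $Z$ is a finite central subgroup. A morphism
$[Z\to G]\to[Z'\to G']$ is a homomorphism $G\to G'$ that carries $Z$ into $Z'$.
The group $W$ acts on the discrete group $G(\bar F)$ through $\Gamma$. The set
$Z^1(u\to W,Z\to G)$ consists of the cocycles $W\to G$ that map $u$ into $Z$,
and $H^1(u\to W,Z\to G)$ is the set of their cohomology classes. Restriction to
$u$ gives a map $\res$ from this set to $\Hom(u,Z)^\Gamma$. (Continuous
homomorphisms $u\to Z$ are the same as algebraic ones.)

For a torus $S$ it is convenient to treat all $Z$ at once, using the ordinary
cohomology group $H^1(W,S)$ of the profinite group $W$. A continuous
homomorphism $u\to S$ has finite image, so \eqref{eq:phi} identifies
$\Hom(u,S)^\Gamma$ with $(Y_\Q/Y)^N$. The group $H^1(u\to W,Z\to S)$ is the
subgroup of $H^1(W,S)$ of classes whose restriction to $u$ takes values in $Z$.

\begin{lem}\label{lem:infres}
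Let $S$ be a torus.
\begin{enumerate}
\item The following sequence is exact:
\[ 0\to H^1(\Gamma,S)\to H^1(W,S)\xrightarrow{\ \res\ }\Hom(u,S)^\Gamma
\xrightarrow{\phi\mapsto\phi(\xi)}H^2(\Gamma,S). \]
\item Let $A\subset S$ be a subtorus, and suppose that $\phi=\res(h)$ takes
values in $A$. Then the image of $h$ in $H^1(W,S/A)$ lies in $H^1(\Gamma,S/A)$,
and the connecting map sends it to $\phi(\xi)\in H^2(\Gamma,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a continuous section $s:\Gamma\to W$. The class $\xi$ is represented by
$\dot\xi(\sigma,\tau)=s(\sigma)s(\tau)s(\sigma\tau)^{-1}$. The cocycles
$z:W\to S$ with restriction $\phi\in\Hom(u,S)^\Gamma$ are exactly the maps
$z(xs(\sigma))=\phi(x)b(\sigma)$, $x\in u$, in which $b:\Gamma\to S$ satisfies
\[ b(\sigma)\,\sigma(b(\tau))\,b(\sigma\tau)^{-1}=\phi(\dot\xi(\sigma,\tau)). \]
Both assertions can be read off from this.
\end{proof}

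\subsection{The quotient $H^1_\scn(u\to W,Z\to G)$}

Let $z\in Z^1(u\to W,Z\to G)$. Its image in $G_\ad$ is a cocycle of $\Gamma$,
and we denote by $G^z_\scn$ the twist of $G_\scn$ by this cocycle. For
$c\in Z^1(\Gamma,G^z_\scn)$, the product $\rho(c)z$ is again in
$Z^1(u\to W,Z\to G)$, and we write $\rho(c)z\approx z$. Taking inverses and
products of the cocycles $c$ shows that $\approx$ is an equivalence relation.
The set $H^1_\scn(u\to W,Z\to G)$ is obtained from $H^1(u\to W,Z\to G)$ by
identifying the classes of cocycles related by $\approx$. The map $\res$
descends to it. It is a functor on $\mathcal R$, because a homomorphism
$G\to G'$ lifts uniquely to $G_\scn\to G'_\scn$, compatibly with the
conjugation actions. For a torus it equals $H^1(u\to W,Z\to G)$.

Changing $z$ to the cohomologous cocycle $\rho(g)^{-1}z(w)w(\rho(g))$, with
$g\in G_\scn$, amounts to taking for $c$ a coboundary in $G^z_\scn$. Moreover,
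multiplication by $\partial t(w)=t^{-1}w(t)$, with $t\in Z(G)$, preserves
$\approx$. Since $G=\rho(G_\scn)Z(G)$, two cocycles $z_1,z_2$ have the same
image in $H^1_\scn$ if and only if
\begin{equation}\label{eq:equiv}
z_2\approx z_1\cdot\partial t\qquad\text{for some }t\in Z(G).
\end{equation}

For a maximal torus $S\subset G$, let $j_S$ denote the natural map from
$H^1(u\to W,Z\to S)$ to $H^1_\scn(u\to W,Z\to G)$.

\begin{lem}\label{lem:fundH}
The nonempty fibers of $j_S$ are the cosets of the image of
$H^1(\Gamma,S_\scn)$. If $S$ is fundamental, then $j_S$ is surjective.
\end{lem}

\begin{proof}
Twisting by an $S$-valued cocycle does not change $S_\scn$. Hence $j_S$ is
constant on these cosets. Conversely, let $z_1,z_2$ be $S$-valued cocycles with
$z_2=\rho(c)z_1\partial t$ as in \eqref{eq:equiv}. Since $t\in S$, the cochain
$\rho(c)$ takes values in $S$. Thus $c\in Z^1(\Gamma,S_\scn)$, and the classes
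of $z_1$ and $z_2$ lie in the same coset.

Now let $S$ be fundamental and $z\in Z^1(u\to W,Z\to G)$. Lift the image of $z$
in $Z^1(\Gamma,G_\ad)$ to a cochain $a:\Gamma\to G_\scn$. Then
$\partial a(\sigma,\tau)=a(\sigma)\sigma(a(\tau))a(\sigma\tau)^{-1}$ is a
$2$-cocycle with values in $Z(G_\scn)\subset S_\scn$. By (C) there is a cochain
$b:\Gamma\to S_\scn$ with $\partial b=\partial a$. As this common value is
central, $c=ba^{-1}$ satisfies
\[ c(\sigma)\cdot a(\sigma)\sigma(c(\tau))a(\sigma)^{-1}
=b(\sigma)\sigma(b(\tau))\cdot\bigl(a(\sigma)\sigma(a(\tau))\bigr)^{-1}
=c(\sigma\tau). \]
So $c\in Z^1(\Gamma,G^z_\scn)$. The cocycle
$\rho(c)z=\rho(b)\cdot\rho(a)^{-1}z$ takes values in $S$, because
$\rho(a)^{-1}z$ is central.
\end{proof}

\section{The isomorphism $\Yt\to H^1_\scn(u\to W)$}\label{sec:iso}

\subsection{The functor $\Yt$ and the statement}

The algebraic fundamental group of $G$ is the $\Gamma$-module $\pi_1(G)=Y/Q$,
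formed with any maximal torus. The Weyl group acts trivially on it, since a
reflection moves a cocharacter by a multiple of a coroot. Conjugation in
$G(\bar F)$ therefore identifies the modules attached to different tori
canonically, and $\pi_1$ is a functor \cite[\S1]{Bor98}. For
$[Z\to G]\in\mathcal R$ put $\bar G=G/Z$. Then $\pi_1(\bar G)=\bar Y/Q$
contains $\pi_1(G)$, with quotient $Z_*$. Kaletha's functor is
\[ \Yt(Z\to G)=\pi_1(\bar G)^N/I\pi_1(G). \]
For a torus this is $\bar Y^N/IY$. The projection $\pi_1(\bar G)^N\to Z_*^N$
followed by \eqref{eq:phi} gives a functorial homomorphism
\[ r:\Yt(Z\to G)\to\Hom(u,Z)^\Gamma . \]

\begin{thm}\label{thm:main}
There is exactly one morphism $\iota:\Yt\to H^1_\scn(u\to W)$ of functors
$\mathcal R\to\mathrm{Sets}$ such that $\res\circ\iota=r$. It is an isomorphism
of functors. On objects $[Z\to S]$ with $S$ a torus it is an isomorphism of
groups, and on objects $[1\to S]$ it is the Tate--Nakayama isomorphism.
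\end{thm}

The proof occupies the rest of this section. We begin with the counterpart of
Lemma \ref{lem:fundH} for $\Yt$.

\begin{lem}\label{lem:fundY}
Let $S\subset G$ be a fundamental maximal torus. Then
$\bar Y^N\to\pi_1(\bar G)^N$ is surjective, and it induces an isomorphism
$\bar Y^N/(Q^N+IY)\to\Yt(Z\to G)$.
\end{lem}

\begin{proof}
Lift $x\in\pi_1(\bar G)^N$ to $\lambda\in\bar Y$. For large $E$ we have
$N_{E/F}\lambda\in Q^\Gamma$, and $Q^\Gamma=N_{E/F}Q$ by (B) and (C). We can
thus subtract an element of $Q$ from $\lambda$ to obtain a lift in $\bar Y^N$.
The preimage of $I\pi_1(G)$ in $\bar Y^N$ is $\bar Y^N\cap(Q+IY)=Q^N+IY$.
\end{proof}

\subsection{Uniqueness}

Let $\iota$ be a morphism of functors with $\res\circ\iota=r$. Let $S$ be a
torus, $Z\subset S$ a finite subgroup, and $d$ a positive integer that kills
$H^1(\Gamma,S)$. Let $Z'$ be the preimage of $Z$ under the $d$-th power map of
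$S$, so that $X_*(S/Z')=\frac1d\bar Y$. That map is a morphism
$[Z'\to S]\to[Z\to S]$, and it acts on both functors as multiplication by $d$.
Hence $\iota(\lambda)=d\cdot\iota(\lambda/d)$ for $\lambda\in\bar Y^N$. The
restriction of $\iota(\lambda/d)$ to $u$ is prescribed. By Lemma
\ref{lem:infres} this determines $\iota(\lambda/d)$ up to $H^1(\Gamma,S)$, and
so it determines $\iota(\lambda)$. For general $G$, every element of
$\Yt(Z\to G)$ comes from a maximal torus by Lemma \ref{lem:fundY}. Thus $\iota$
is unique.

\subsection{The case of tori}\label{sec:tori}

Let $S$ be a torus and put $V=(Y_\Q)^N$. For $\lambda\in V$, write
$\phi_\lambda\in\Hom(u,S)^\Gamma$ for the homomorphism attached to the class of
$\lambda$ in $(Y_\Q/Y)^N$. It is trivial exactly when $\lambda\in Y^N$, and it
takes values in a finite subgroup $Z$ exactly when $\lambda\in\bar Y^N$.

\begin{lem}\label{lem:image}
The image of $\res:H^1(W,S)\to\Hom(u,S)^\Gamma$ is
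$\{\phi_\lambda:\lambda\in V\}$. Hence there is an exact sequence
\begin{equation}\label{eq:ses}
0\to H^1(\Gamma,S)\to H^1(W,S)\to V/Y^N\to0 .
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:infres}(1). If $\lambda\in V$, then $\phi_\lambda$ takes
values in the anisotropic subtorus with cocharacter lattice $Y^N$. That torus
has trivial $H^2$ by (B), so $\phi_\lambda(\xi)=0$.

Conversely, let $\nu\in(Y_\Q/Y)^N$ satisfy $\phi_\nu(\xi)=0$ in
$H^2(\Gamma,S)$. By \eqref{eq:xi}, the homomorphism $\nu:X\to\Q/\Z$ vanishes on
$X^\Gamma$. The group $X/X^\Gamma$ is free, so $\nu$ lifts to a homomorphism
$\lambda:X\to\Q$ that vanishes on $X^\Gamma$. Then
$\langle\chi,N_{E/F}\lambda\rangle=\langle N_{E/F}\chi,\lambda\rangle=0$ for
all $\chi\in X$, which means that $\lambda\in V$.
\end{proof}

We now define $\iota_S:V\to H^1(W,S)$. Choose a positive integer $d$ that kills
$H^1(\Gamma,S)$. Given $\lambda\in V$, choose by Lemma \ref{lem:image} a class
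$h$ with $\res(h)=\phi_{\lambda/d}$, and put
\[ \iota_S(\lambda)=d\cdot h . \]
Two choices of $h$ differ by an element of $H^1(\Gamma,S)$, so they give the
same result. The choice of $d$ does not matter either: if $h'$ serves for a
multiple $dm$, then $mh'$ serves for $d$. It follows at once that $\iota_S$ is
additive, that it is functorial in $S$ (use the same $d$ for both tori), and
that $\res\iota_S(\lambda)=\phi_\lambda$.

\begin{lem}\label{lem:tn}
For $\lambda\in Y^N$ we have $\iota_S(\lambda)=\TN(\lambda)$.
\end{lem}

\begin{proof}
Let $E$ split $S$, and put $n=[E:F]$ and $R=\Res_{E/F}\Gm$. Then
$X_*(R)=\Z[\Gamma_{E/F}]$, and the diagonal $\Gm\subset R$ is the cocharacter
$\Sigma=\sum_{a\in\Gamma_{E/F}}a$. Let $e\in X_*(R/\Gm)$ be the image of the
identity element $1\in\Z[\Gamma_{E/F}]$; it has norm zero. The map
$a\mapsto a\lambda$ kills $\Sigma$, so it defines a homomorphism $R/\Gm\to S$
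sending $e$ to $\lambda$. By functoriality we may assume that $S=R/\Gm$ and
$\lambda=e$.

Both classes lie in $H^1(\Gamma,S)$. Since $H^1(\Gamma,R)=0$, the connecting
map $\delta:H^1(\Gamma,S)\to H^2(\Gamma,\Gm)$ is injective. It is therefore
enough to compare the invariants of their images under $\delta$.

The connecting map
$\hat H^{-1}(\Gamma_{E/F},X_*(S))\to\hat H^0(\Gamma_{E/F},\Z)$ sends $e$ to
$1$, because the norm of its lift $1\in X_*(R)$ is $\Sigma$. As $c_{E/F}$ has
even degree, we get $\delta(\TN(e))=c_{E/F}\cup1=c_{E/F}$. This class has
invariant $1/n$.

The rational cocharacter $\tilde e=1-\Sigma/n$ of $R$ has norm zero and maps to
$e$. Thus $\iota_R(\tilde e)$ maps to $\iota_S(e)$. Modulo $X_*(R)$ we have
$\tilde e\equiv-\Sigma/n$, so the restriction of $\iota_R(\tilde e)$ to $u$ is
$\phi_{-1/n}:u\to\mu_n\subset\Gm$. By Lemma \ref{lem:infres}(2) we get
$\delta(\iota_S(e))=\phi_{-1/n}(\xi)$. By \eqref{eq:xi}, this class also has
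invariant $1/n$.
\end{proof}

\begin{pro}\label{pro:tori}
The map $\iota_S$ induces an isomorphism $V/IY\to H^1(W,S)$. For every finite
$Z\subset S$, this restricts to an isomorphism
$\bar Y^N/IY\to H^1(u\to W,Z\to S)$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:tn}, $\iota_S$ kills $IY$ and maps the exact sequence
\[ 0\to Y^N/IY\to V/IY\to V/Y^N\to0 \]
to \eqref{eq:ses}, by $\TN$ on the left and by the identity on the right. So
the middle map is an isomorphism. The second claim holds because $\phi_\lambda$
takes values in $Z$ exactly when $\lambda\in\bar Y^N$.
\end{proof}

This proves Theorem \ref{thm:main} for tori.

\subsection{The case of reductive groups}

\begin{lem}\label{lem:conj}
Let $[Z\to G]\in\mathcal R$, let $S_1,S_2\subset G$ be maximal tori, and let
$\lambda_i\in\bar Y_i^N$ have the same image in $\pi_1(\bar G)$. Then
$j_{S_1}(\iota_{S_1}(\lambda_1))=j_{S_2}(\iota_{S_2}(\lambda_2))$.
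\end{lem}

\begin{proof}
Let $C=Z(G)^\circ$. The isogeny $S_{i,\scn}\times C\to S_i$ gives a
decomposition $\lambda_i=p_i+\mu_i$, with $p_i\in Q_i\otimes\Q$ and
$\mu_i\in X_*(C)\otimes\Q$ both of norm zero. The roots are integral on
$\lambda_i$ and vanish on $\mu_i$, so $p_i\in X_*(S_{i,\ad})$. Choose
$g\in G(\bar F)$ with $\Ad(g)S_1=S_2$. The hypothesis says that
$\lambda_2-\Ad(g)\lambda_1\in Q_2$. Since $\Ad(g)$ is trivial on $C$ and on
$Z(G_\scn)$, it follows that $\mu_1=\mu_2$, and that $p_1$ and $p_2$ have the
same image in $X_*(S_{i,\ad})/Q_i=Z(G_\scn)_*$. Thus $\phi_{p_1}$ and
$\phi_{p_2}$ are the same homomorphism $u\to Z(G_\scn)$.

Choose cocycles $a_i:W\to S_{i,\scn}$ and $t:W\to C$ representing
$\iota_{S_{i,\scn}}(p_i)$ and $\iota_C(\mu_1)$. By additivity and
functoriality, $z_i=\rho(a_i)t$ represents $\iota_{S_i}(\lambda_i)$. The
quotient $a_2a_1^{-1}$ is a cocycle of $W$ in the twist of $G_\scn$ by $a_1$,
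and this twist is $G_\scn^{z_1}$. The quotient is trivial on $u$, so it is a
cocycle of $\Gamma$. Therefore $z_2=\rho(a_2a_1^{-1})z_1\approx z_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $S\subset G$ be a fundamental maximal torus. By Lemma \ref{lem:tn} for
$S_\scn$, the isomorphism $\bar Y^N/IY\to H^1(u\to W,Z\to S)$ carries the image
of $Q^N$ onto the image of $H^1(\Gamma,S_\scn)$. Lemmas \ref{lem:fundY} and
\ref{lem:fundH} identify the quotients by these two subgroups. We obtain a
bijection
\[ \iota_G:\Yt(Z\to G)\to H^1_\scn(u\to W,Z\to G), \]
and $\res\circ\iota_G=r$ because this holds for $S$.

Let $T\subset G$ be any maximal torus, and let $\lambda\in X_*(T/Z)^N$ have
image $x\in\pi_1(\bar G)^N$. By Lemma \ref{lem:fundY}, the element $x$ also
lifts to $X_*(S/Z)^N$. Lemma \ref{lem:conj} then gives
\begin{equation}\label{eq:anyT}
\iota_G(x)=j_T(\iota_T(\lambda)).
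\end{equation}
In particular, $\iota_G$ does not depend on $S$.

Finally, let $f:[Z\to G]\to[Z'\to G']$ be a morphism, and choose a maximal
torus $T'\subset G'$ containing $f(S)$. Lift a given $x\in\pi_1(\bar G)^N$ to
$\lambda\in X_*(S/Z)^N$. Using functoriality for tori, and then \eqref{eq:anyT}
for $G'$, we find
\[ f(\iota_G(x))=f(j_S(\iota_S(\lambda)))=j_{T'}(\iota_{T'}(f\lambda))
=\iota_{G'}(fx). \qedhere \]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The pairing with the dual group}

Let $Z(\hat{\bar G})^+$ be the preimage of $Z(\hat G)^\Gamma$ under the isogeny
of complex dual groups $\hat{\bar G}\to\hat G$, and let $*$ denote the
Pontryagin dual. The following recovers the pairing of
\cite[Proposition 5.3, Corollary 5.4]{Kal16}.

\begin{cor}
The inverse of $\iota$ gives a functorial injection
\[ H^1_\scn(u\to W,Z\to G)\to\pi_0(Z(\hat{\bar G})^+)^* . \]
It is bijective if $F$ is $p$-adic or $G$ is a torus. If $F=\R$, its image
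consists of the characters trivial on $N_{\C/\R}Z(\hat{\bar G})$.
\end{cor}

\begin{proof}
The character group of $Z(\hat{\bar G})$ is $\pi_1(\bar G)$, and
$Z(\hat{\bar G})^+$ is the annihilator of $I\pi_1(G)$. So the target is the
torsion subgroup of $\pi_1(\bar G)/I\pi_1(G)$. If $N_{E/F}x=0$, then
$[E:F]x\in I\pi_1(\bar G)$, and a further multiple lies in $I\pi_1(G)$. Hence
$\Yt(Z\to G)$ is contained in this torsion subgroup.

Conversely, if $x$ is torsion modulo $I\pi_1(G)$, then $N_{E/F}x$ is torsion.
If $G$ is a torus it is therefore zero. If $F$ is $p$-adic it becomes zero on
enlarging $E$. If $F=\R$, the condition $N_{\C/\R}x=0$ says that the character
$x$ is trivial on norms.
\end{proof}

For $p$-adic $F$, Kneser's theorem \cite{Kne65} states that simply connected
semisimple groups have trivial $H^1$. The relation $\approx$ then identifies
only cohomologous cocycles, and the corollary computes $H^1(u\to W,Z\to G)$
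itself. For $Z=1$ and any $F$ we recover Kottwitz's map, since
\cite[Theorem 1.2]{Kot86} characterizes that map as the unique functorial
extension of the case of tori.

\subsection{Strong real forms}

The explicit model of $W$ has one further use in \cite{Kal16}, namely the
comparison in \S5.2 there with the strong real forms of \cite{ABV92}. It can be
avoided in that place too. Let $F=\R$, with complex conjugation $\sigma$. The
description of $U$ shows that $u\cong\hat\Z$ with trivial action. Since
$\xi\neq0$, the extension $W$ is the nontrivial one, $2\hat\Z\subset\hat\Z$.
Let $w$ be a topological generator of $W$.

A cocycle $z:W\to G(\C)$ is the same as a continuous homomorphism
$W\to G(\C)\rtimes\Gamma$ over $\Gamma$. It is thus the same as an element
$\theta=z(w)\sigma$ of finite order in the coset $G(\C)\sigma$. The group $z(u)$
is generated by $\theta^2$, which commutes with $\theta$ and so is real whenever
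it is central. Hence the elements of $Z^1(u\to W,Z\to G)$, for varying $Z$,
correspond to the elements $\theta\in G(\C)\sigma$ whose square is central of
finite order. These are the strong real forms. Changing $z$ by the coboundary
of an element of $G(\C)$ conjugates $\theta$ by that element, so the
correspondence is an equivalence of groupoids.

\end{document}
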